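\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Om}{\varOmega}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\wsto}{\overset{*}{\rightharpoonup}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bed}{b_{\eps,\delta}}
\newcommand{\ued}{u_{\eps,\delta}}
\newcommand{\ved}{v_{\eps,\delta}}

\begin{document}

\title[A short derivation of the upscaled Fokker--Planck equations]
{A short derivation of the upscaled equations for
Fokker--Planck diffusion through arrays of inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Amar, Andreucci, and Cirillo determined the macroscopic behavior of
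Fokker--Planck diffusion in a periodic medium with almost impermeable
inclusions. According to the size of the inclusions and to the order of
the degeneration and homogenization limits, they obtained pure
diffusion, diffusion with mass deposition, or absence of diffusion. We
give a short proof of this classification under the same assumptions.
The three regimes of the degenerate problem follow from one inequality,
which is a direct consequence of the definition of the capacitary
potential and of the Poincar\'e inequality in a cube. No unfolding, cell
asymptotics, or pointwise estimates are needed.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

We deal with the equation $\partial_tu-\Delta(\bed u)=f$ in an insulated
container. The coefficient oscillates on the scale $\eps$, and it is
multiplied by a small factor $\delta$ on a periodic array of inclusions
of size $\eta\eps$. With this form of the diffusion law, particles
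accumulate where they move slowly, so that the inclusions act as traps.

Amar, Andreucci, and Cirillo \cite{AAC} computed the iterated limits
$\delta\to0$ (\emph{degeneration}) and $\eps\to0$
(\emph{homogenization}) in both orders. Their main result concerns the
homogenization of the degenerate problem, where the traps may produce an
absorption term proportional to their capacity. Our aim is to prove it,
together with the rest of their classification, by simpler means.

Capacitary terms of this kind go back to Marchenko and Khruslov (see
\cite{MK}), Rauch and Taylor \cite{RT}, and Cioranescu and Murat
\cite{CM}. The method of \cite{CM} reduces the matter to finding the
limit of $\int\nabla\psi_\eps\cdot\nabla\zeta_\eps$, where $\psi_\eps$
vanishes on the inclusions and $\zeta_\eps$ is an oscillating test
function. Both gradients converge only weakly, and this is the whole
difficulty. For balls it is overcome by explicit formulas. For general
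shapes there are several approaches. In \cite{AAC}, following
\cite{CDGO}, one introduces an unfolding operator for small holes,
extracts by compactness a limit profile in an additional variable, and
identifies it by solving an exterior problem. Jing \cite{J} solves a
periodic cell problem and finds its limit as the cell invades the whole
space. Khrabustovskyi and Post \cite{KP} cut off the capacitary
potential and use pointwise bounds for it and for its gradient. Sato
\cite{S} uses potentials relative to balls, the maximum principle, and a
comparison of capacities due to Maz'ya. The last three papers also
obtain convergence rates or treat random holes, which we do not attempt.

Here this step is replaced by Lemma~\ref{l:cap}, which evaluates
$\int\nabla\psi\cdot\nabla\zeta_\eps$ at fixed $\eps$, for an arbitrary
profile $\zeta$, with an error proportional to the distance of $\zeta$
from the capacitary potential $\theta$. Its proof takes a few lines and
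uses nothing about $\theta$ except its definition. Taking $\zeta$ close
to $\theta$ gives the critical and subcritical cases, and taking
$\zeta=0$ gives the supercritical case. Moreover, we work with the mass
balance integrated in time, so that the limit equation and the limit of
the deposited mass come from the same computation.

The ingredients are classical. The test function
$\varphi(1-\zeta_\eps)$ is that of \cite{CM}, with a fixed compactly
supported profile as in \cite{CDGO,AAC}. The pairing with $\theta$ is
applied in \cite{CDGO,AAC} to the limit profile; we apply it before
taking the limit. Cutting off a function minus its mean is the usual way
to prove capacitary Poincar\'e inequalities \cite{M}, and is applied in
\cite{J} to the cell solution. The unknown $\bed u$ and its time
primitive appear in \cite{AAC}, and the exponential weight of
Section~\ref{ss:layer} is the device of Gaffney and Davies \cite{G,D}.
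Our contribution is to combine these ideas so that no microscopic limit
has to be taken. No result of the papers just mentioned is used in the
proofs.

We now list the cases, in terms of $k_\eps=\eta^{n/2-1}/\eps$, where $n$
is the space dimension.

\textit{First asymptotic scheme.\/} The degeneration limit, valid for
$n\ge2$, is found in Theorems~\ref{t:deg} and \ref{t:layer}, which cover
\cite[Theorems~3.2 and 3.5, Corollaries~3.4 and 3.6]{AAC}. The
degenerate problem is then homogenized for $n\ge3$. The \emph{critical}
case $k_\eps\to k\in(0,\infty)$ and the \emph{subcritical} case
$k_\eps\to0$ are settled by Theorem~\ref{t:main}, which covers
\cite[Theorems~5.3, 5.4, 5.8, and 5.9, Corollary~5.5]{AAC}. The
\emph{supercritical} case $k_\eps\to\infty$ is Theorem~\ref{t:super},
that is, \cite[Theorem~5.6]{AAC}.

\textit{Second asymptotic scheme.\/} For $n\ge2$ we homogenize at fixed
$\delta$ in Theorem~\ref{t:nondeg} and then let $\delta\to0$ in
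Theorem~\ref{t:last}. These cover \cite[Theorems~6.1--6.5]{AAC}. The
counterexample of \cite[Section~7]{AAC}, on time dependent coefficients,
is a separate matter and is not discussed.

Section~\ref{s:problem} contains the setting and the standard estimates,
and Section~\ref{s:deg} the degeneration limit. The capacitary
inequality is proved in Section~\ref{s:cap} and applied in
Section~\ref{s:hom}; these two sections are the core of the paper.
Section~\ref{s:nondeg} deals with the second scheme, and
Section~\ref{s:concl} compares the two.

\section{The problem}\label{s:problem}

Let $\Om\subset\R^n$ be a smooth bounded open set, $T>0$, and
$G_T=G\times(0,T)$ for any set $G$. Let $\Y=(-1/2,1/2)^n$ and let
$B\subset\subset\Y$ be a smooth nonempty open set. For $\eps>0$ and
$\eta=\eta(\eps)\in(0,1]$ put
$\Xi_\eps=\{\xi\in\mathbb{Z}^n:\eps(\xi+\Y)\subset\Om\}$ and
\[
\hat\Om_\eps=\bigcup_{\xi\in\Xi_\eps}\eps(\xi+\Y),\qquad
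\Om^1_\eps=\bigcup_{\xi\in\Xi_\eps}\eps(\xi+\eta B),\qquad
\Om^2_\eps=\Om\setminus\overline{\Om^1_\eps},\qquad
\varGamma_\eps=\partial\Om^1_\eps .
\]
Then $|\Om^1_\eps|\le\eta^n|\Om|$, and
$|\Om\setminus\hat\Om_\eps|\to0$ as $\eps\to0$. Let $b(x,y)$ be a
Carath\'eodory function, $\Y$-periodic in $y$, bounded above and below
by positive constants. For $0<\delta\le1$ set
\[
b_\eps(x)=b(x,x/\eps),\qquad
\bed=\delta b_\eps\ \text{ in }\Om^1_\eps,\qquad
\bed=b_\eps\ \text{ in }\Om^2_\eps .
\]
The data are $\bar u\in L^2(\Om)$ and $f\in L^2(\Om_T)$. We denote by
$\gamma$ constants independent of $\eps$, $\eta$, and $\delta$.

For a constant $\kappa\ge0$ and a function $a(x)$ bounded above and
below by positive constants, we call $P(a,\kappa)$ the problem
\begin{alignat*}{2}
\partial_tu-\Delta(au)+\kappa\,au&=f,&\qquad&\text{in }\Om_T;\\
\partial_\nu(au)&=0,&&\text{on }\partial\Om\times(0,T);\\
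u(\cdot,0)&=\bar u,&&\text{in }\Om .
\end{alignat*}
The microscopic density $\ued$ is the solution of $P(\bed,0)$.

We shall use the classical averaging property of periodic functions: for
$h$ bounded, measurable, and $\Y$-periodic,
\begin{equation}\label{e:avg}
\frac{h(x/\eps)}{b_\eps(x)}\wsto\int_\Y\frac{h(y)}{b(x,y)}\di y
\qquad\text{in }L^\infty(\Om),\text{ as }\eps\to0 .
\end{equation}
(If $1/b=g_1(x)g_2(y)$ this is the Riemann--Lebesgue lemma. In general,
locally in $x$, $1/b$ is a limit of sums of such products in
$L^1_x(C_y)$ or in $L^1_y(C_x)$, according to the variable in which it
is continuous.) We write
\[
\M(x)=\int_\Y\frac{\di y}{b(x,y)} .
\]

\subsection{An integrated formulation}

Set $v=au$ and
\[
w(t)=\int_0^tv(\tau)\di\tau,\qquad
F(t)=\bar u+\int_0^tf(\tau)\di\tau .
\]
The letters $u$, $v$, $w$ will always carry matching subscripts.
Integrated in time, the weak formulation of $P(a,\kappa)$ says that
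$v\in L^2(0,T;V)$ and
\begin{equation}\label{e:weak}
\int_\Om\Big[\frac{v(t)}{a}\,\varphi+\nabla w(t)\cdot\nabla\varphi
+\kappa\,w(t)\varphi\Big]\di x=\int_\Om F(t)\varphi\di x
\qquad\text{for all }\varphi\in V,
\end{equation}
with $V=H^1(\Om)$. The choice
\[
V=V_\eps:=\{\varphi\in H^1(\Om):\varphi=0\text{ in }\Om^1_\eps\}
\]
gives the same equation in $\Om^2_\eps$, with $v=0$ on
$\varGamma_\eps$. In both cases the Galerkin method provides a weak
solution $v\in C([0,T];L^2(\Om))$, which satisfies \eqref{e:weak} for
every $t$. It is the only element of $L^2(0,T;V)$ satisfying
\eqref{e:weak} for a.e.\ $t$. Indeed, if $F=0$, taking $\varphi=v(t)$
and integrating in time gives $\int_{\Om_T}v^2/a\le0$.

\subsection{Energy and $L^1$ estimates}

Let $\kappa=0$ and $a\le\|b\|_\infty$. Testing the equation
$a^{-1}\partial_tv-\Delta v=f$ with $v$ and with $t\,\partial_tv$ (in
the Galerkin approximation) and using Gronwall's lemma, we get the usual
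bound
\begin{equation}\label{e:energy}
\sup_{0<t\le T}\int_\Om\Big[\frac{v^2}{a}+t|\nabla v|^2\Big]\di x
+\int_{\Om_T}\Big[|\nabla v|^2+\frac ta|\partial_tv|^2\Big]\di x\di t
\le\gamma,
\end{equation}
with $\gamma$ independent of $a$ and $V$.

We write $v_j\Rightarrow v_0$ when, for every $t\in(0,T]$,
\begin{align*}
v_j&\to v_0&&\text{in $L^2(\Om_T)$, and weakly in $L^2(0,T;H^1(\Om))$
and in $H^1(t,T;L^2(\Om))$;}\\
v_j(t)&\to v_0(t)&&\text{in $L^2(\Om)$;}\\
w_j(t)&\to w_0(t)&&\text{in $L^2(\Om)$, and weakly in $H^1(\Om)$.}
\end{align*}

\begin{lemma}\label{l:std}
\textup{(i)} Every sequence of solutions satisfying \eqref{e:energy},
with $a\le\|b\|_\infty$, has a subsequence such that
$v_j\Rightarrow v_0$, for some $v_0\in C((0,T];L^2(\Om))$.

\textup{(ii)} The solution of $P(a,0)$ satisfies
$\|u(t)\|_{L^1(\Om)}\le L:=\|\bar u\|_{L^1(\Om)}+\|f\|_{L^1(\Om_T)}$.
\end{lemma}

\begin{proof}
(i) On each interval $[t,T]$, $t>0$, the $v_j$ are bounded in $H^1(\Om)$
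and equicontinuous in $L^2(\Om)$. By the theorems of Rellich and Ascoli,
a subsequence converges in $L^2(\Om)$, locally uniformly on $(0,T]$. The
rest follows from \eqref{e:energy} and dominated convergence.

(ii) By linearity we may assume $\bar u,f\ge0$. Testing with
$\min(v,0)$ gives $u\ge0$, and we take $\varphi=1$ in \eqref{e:weak}.
\end{proof}

All our limits will be identified uniquely, so we pass to subsequences
without further comment. For measures, $\wsto$ denotes convergence
against $C(\overline\Om)$. When total variations are bounded, it is
enough to check it against $C^1(\overline\Om)$.

\section{The degeneration limit}\label{s:deg}

In this section $\eps$ and $\eta$ are fixed, and periodicity plays no
role.

\subsection{The degenerate problem}

Let $v_\eps$ solve \eqref{e:weak} with $a=b_\eps$, $\kappa=0$, and
$V=V_\eps$, and put
\begin{equation}\label{e:ueps}
u_\eps=\frac{v_\eps}{b_\eps}+F\,\ind_{\Om^1_\eps}.
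\end{equation}
Thus $u_\eps$ solves the Fokker--Planck equation in $\Om^2_\eps$, with
$b_\eps u_\eps=0$ on $\varGamma_\eps$, and $\partial_tu_\eps=f$ in
$\Om^1_\eps$. This is the \emph{degenerate problem}. For
$\varphi\in H^1(\Om)$ define the \emph{deposited mass} by
\begin{equation}\label{e:mu}
\langle\mu_\eps(t),\varphi\rangle
=\int_\Om\big[(F(t)-u_\eps(t))\varphi
-\nabla w_\eps(t)\cdot\nabla\varphi\big]\di x .
\end{equation}
By \eqref{e:weak}, $\mu_\eps(t)$ vanishes on $V_\eps$. By Green's
formula, \eqref{e:mu} equals
$\int_{\varGamma_\eps}\varphi\,\partial_{\mathbf n}w_\eps(t)\di S$, with
$\mathbf n$ pointing into $\Om^2_\eps$; hence $\mu_\eps(t)$ is the flux
measure of \cite{AAC}. The \emph{total mass} is
$m_\eps(t)=u_\eps(t)\di x+\mu_\eps(t)$, that is,
\begin{equation}\label{e:m}
\langle m_\eps(t),\varphi\rangle
=\int_\Om\big[F(t)\varphi-\nabla w_\eps(t)\cdot\nabla\varphi\big]\di x .
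\end{equation}

\begin{theorem}\label{t:deg}
As $\delta\to0$ we have $\ved\Rightarrow v_\eps$; in particular
$\ued\to u_\eps$ in $L^2((\Om^2_\eps)_T)$. For every $t\in(0,T]$,
$m_\eps(t)$ is a measure of total variation at most $L$, and
$\ued(t)\di x\wsto m_\eps(t)$.
\end{theorem}

\begin{proof}
Let $\ved\Rightarrow v_0$. By \eqref{e:energy},
$\int_{\Om^1_\eps}\ved^2\le\gamma\delta$, so $v_0\in L^2(0,T;V_\eps)$.
Passing to the limit in \eqref{e:weak} for $\varphi\in V_\eps$ gives
$v_0=v_\eps$. For every $\varphi\in C^1(\overline\Om)$ we then have
\[
\int_\Om\ued(t)\varphi\di x
=\int_\Om\big[F(t)\varphi
-\nabla w_{\eps,\delta}(t)\cdot\nabla\varphi\big]\di x
\to\langle m_\eps(t),\varphi\rangle ,
\]
and Lemma~\ref{l:std}(ii) concludes the proof.
\end{proof}

\subsection{Behavior inside the inclusions}\label{ss:layer}

The next result locates the deposited mass. It is not needed in later
sections. In \cite{AAC} it is proved for $q<1/4$.

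\begin{theorem}\label{t:layer}
Let $0<q<1/2$, $d(x)=\operatorname{dist}(x,\Om^2_\eps)$, and
$D_\delta=\{x\in\Om:d(x)\ge\delta^q\}$. As $\delta\to0$,
\[
\sup_{0\le t\le T}\|\ued(t)-F(t)\|_{L^2(D_\delta)}\to0,
\]
and $\ind_{\Om^1_\eps\setminus D_\delta}\ued(t)\di x\wsto\mu_\eps(t)$
for every $t\in(0,T]$.
\end{theorem}

\begin{proof}
Let $\omega=\exp\big(\delta^{-1/2}\min(d-\delta^q,0)\big)$. Then
$\omega\le1$, $\omega=1$ in $D_\delta$,
$\omega=\exp(-\delta^{q-1/2})$ in $\Om^2_\eps$, and
$|\nabla\omega|^2\le\|b\|_\infty\,\omega^2/\bed$. Let $u$ solve
$P(\bed,0)$ with arbitrary data. Testing with $\omega^2v$ and using
Young's inequality,
\[
\frac{\mathrm d}{\mathrm dt}\int_\Om\frac{\omega^2v^2}{\bed}
\le2\int_\Om\big[|\nabla\omega|^2v^2+\omega^2fv\big]
\le\gamma\int_\Om\frac{\omega^2v^2}{\bed}+\int_\Om\omega^2\bed f^2 .
\]
Apply Gronwall's lemma and divide by $\delta$. Writing
$N_i(\bar u,f)=\int_{\Om^i_\eps}\big(\bar u^2+\int_0^Tf^2\di t\big)\di x$,
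we obtain, with $\gamma$ independent of the data,
\begin{equation}\label{e:weight}
\sup_t\|u(t)\|^2_{L^2(D_\delta)}\le\gamma N_1(\bar u,f)
+\gamma\,\delta^{-1}e^{-2\delta^{q-1/2}}N_2(\bar u,f).
\end{equation}
Now take $\bar u_*$, $f_*$ with
$b_\eps\bar u_*\in C_c^\infty(\Om^1_\eps)$ and
$b_\eps f_*\in C_c^\infty((\Om^1_\eps)_T)$, and put
$F_*(t)=\bar u_*+\int_0^tf_*\di\tau$. The function $\ued-F_*$ solves
$P(\bed,0)$ with data $\bar u-\bar u_*$ and
$f-f_*+\delta\Delta(b_\eps F_*)$. Apply \eqref{e:weight} to it, and
bound $F-F_*$ by the Cauchy--Schwarz inequality. Since $q<1/2$,
\[
\limsup_{\delta\to0}\,\sup_t\|\ued(t)-F(t)\|^2_{L^2(D_\delta)}
\le\gamma N_1(\bar u-\bar u_*,f-f_*),
\]
and the right-hand side can be made arbitrarily small. This is the first
claim. For the second, subtract from $\ued(t)\di x\wsto m_\eps(t)$ the
contributions of $\Om^2_\eps$ and $D_\delta$, whose sum tends to
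$u_\eps(t)\di x$.
\end{proof}

\section{A capacitary inequality}\label{s:cap}

In this section and in the next one $n\ge3$ and $2^*=2n/(n-2)$. Let
\[
K_B=\{\Psi\in L^{2^*}(\R^n):\nabla\Psi\in L^2(\R^n),\
\Psi\text{ equals a constant $\Psi_B$ on }B\},
\]
a Hilbert space for the product $\int\nabla\Psi\cdot\nabla\Psi'$. The
\emph{capacitary potential} is the function $\theta\in K_B$ with
$\theta_B=1$ which is orthogonal to all $\Psi\in K_B$ with $\Psi_B=0$.
The \emph{capacity} of $B$ is $\Theta=\int|\nabla\theta|^2>0$. Applying
the definition to $\Psi-\Psi_B\theta$ we get
\begin{equation}\label{e:repr}
\int_{\R^n}\nabla\theta\cdot\nabla\Psi\di x=\Theta\,\Psi_B
\qquad\text{for all }\Psi\in K_B .
\end{equation}

Fix $\lambda<1$ with $B\subset\lambda\Y$, and $\chi\in C_c^\infty(\Y)$
with $0\le\chi\le1$ and $\chi=1$ on $\lambda\Y$. For $R\ge1$ the
function $\zeta=\chi(\cdot/R)\,\theta$ has compact support and equals
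$1$ on $B$. By H\"older's inequality, with
$E_R=\R^n\setminus R\lambda\Y$,
\begin{equation}\label{e:trunc}
\|\nabla(\zeta-\theta)\|_{L^2(\R^n)}
\le\|\nabla\theta\|_{L^2(E_R)}
+\|\nabla\chi\|_{L^n(\Y)}\|\theta\|_{L^{2^*}(E_R)}\to0
\quad\text{as }R\to\infty .
\end{equation}

Recall that $k_\eps=\eta^{n/2-1}/\eps$. Given any $\zeta\in H^1(\R^n)$
vanishing outside $\eta^{-1}\lambda\Y$, we place a copy of it on each
inclusion:
\[
\zeta_\eps(x)=\sum_{\xi\in\Xi_\eps}
\zeta\Big(\frac{x-\eps\xi}{\eps\eta}\Big).
\]

\begin{lemma}\label{l:cap}
For every such $\zeta$ and every $\psi\in V_\eps$,
\begin{equation}\label{e:cap}
\Big|\int_\Om\nabla\psi\cdot\nabla\zeta_\eps\di x
+k_\eps^2\Theta\int_{\hat\Om_\eps}\psi\di x\Big|
\le\gamma\,k_\eps\,\|\nabla(\zeta-\theta)\|_{L^2(\R^n)}
\|\nabla\psi\|_{L^2(\Om)},
\end{equation}
where $\gamma$ depends only on $n$, $\chi$, and $|\Om|$.
\end{lemma}

\begin{proof}
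Let $Q$ be a cell of $\hat\Om_\eps$; after a translation, $Q=\eps\Y$.
Put $r=\eps\eta$, so that $r^{n-2}=k_\eps^2|Q|$. Let $\psi_Q$ be the
mean of $\psi$ on $Q$, and
\[
\Psi=\chi(\cdot/\eps)\,(\psi-\psi_Q)\in H^1(\R^n).
\]
The Poincar\'e inequality in $Q$ gives
$\|\nabla\Psi\|_{L^2(\R^n)}\le\gamma\|\nabla\psi\|_{L^2(Q)}$. In
$\lambda Q$ we have $\Psi=\psi-\psi_Q$, and $\zeta(\cdot/r)$ vanishes
outside $\lambda Q$. Moreover $\Psi=-\psi_Q$ on the inclusion
$rB\subset\lambda Q$, so \eqref{e:repr}, rescaled, gives
$\int\nabla\Psi\cdot\nabla[\theta(\cdot/r)]=-r^{n-2}\Theta\psi_Q$.
Therefore
\[
\int_Q\nabla\psi\cdot\nabla\zeta_\eps\di x
+k_\eps^2\Theta\int_Q\psi\di x
=\int_{\R^n}\nabla\Psi\cdot\nabla\big[(\zeta-\theta)(\cdot/r)\big]\di x .
\]
The modulus of the right-hand side is at most
$\gamma k_\eps|Q|^{1/2}\|\nabla(\zeta-\theta)\|_{L^2(\R^n)}
\|\nabla\psi\|_{L^2(Q)}$. Sum over the cells with the Cauchy--Schwarz
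inequality.
\end{proof}

\section{Homogenization of the degenerate problem}\label{s:hom}

We let $\eps\to0$ in the quantities $v_\eps$, $u_\eps$, $m_\eps$ of
\eqref{e:ueps}--\eqref{e:m}.

\subsection{The cases $\eta\approx\eps^{2/(n-2)}$ and
$\eta\ll\eps^{2/(n-2)}$}

\begin{theorem}\label{t:main}
Assume $k_\eps\to k\in[0,\infty)$. Let $u_0$ be the unique solution of
$P(1/\M,k^2\Theta)$, namely
\[
\partial_tu_0-\Delta\Big(\frac{u_0}{\M}\Big)
+k^2\Theta\,\frac{u_0}{\M}=f,\qquad
\partial_\nu\Big(\frac{u_0}{\M}\Big)=0,\qquad u_0(\cdot,0)=\bar u .
\]
Then $v_\eps\Rightarrow u_0/\M$, $u_\eps\wto u_0$ weakly in
$L^2(\Om_T)$, and, for every $t\in(0,T]$,
\begin{equation}\label{e:mass}
m_\eps(t)\wsto
\Big[u_0(t)+\frac{k^2\Theta}{\M}\int_0^tu_0(\tau)\di\tau\Big]\di x .
\end{equation}
\end{theorem}

\begin{proof}
Let $v_\eps\Rightarrow v_0$. As $k_\eps$ is bounded, $\eta\to0$ and
$|\Om^1_\eps|\to0$. By \eqref{e:ueps} and \eqref{e:avg},
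$u_\eps\wto\M v_0$ weakly in $L^2(\Om_T)$, and weakly in $L^2(\Om)$ at
each time $t>0$. Fix $t>0$ and $\varphi\in C^1(\overline\Om)$, and omit
$t$ from the notation. We claim that
\begin{equation}\label{e:claim}
\langle\mu_\eps,\varphi\rangle\to k^2\Theta\int_\Om w_0\varphi\di x .
\end{equation}

Fix $R\ge1$ and let $\zeta=\chi(\cdot/R)\theta$, which is admissible in
Lemma~\ref{l:cap} for small $\eps$. By scaling,
\[
\|\zeta_\eps\|^2_{L^2(\Om)}\le\eta^n|\Om|\,\|\zeta\|^2_{L^2(\R^n)},
\qquad
\|\nabla\zeta_\eps\|^2_{L^2(\Om)}
\le k_\eps^2|\Om|\,\|\nabla\zeta\|^2_{L^2(\R^n)} .
\]
Hence $\zeta_\eps\to0$ strongly and $\nabla\zeta_\eps\wto0$ weakly in
$L^2(\Om)$. Since $\varphi(1-\zeta_\eps)\in V_\eps$, we have
$\langle\mu_\eps,\varphi\rangle=\langle\mu_\eps,\varphi\zeta_\eps\rangle$,
that is,
\[
\langle\mu_\eps,\varphi\rangle
=\int_\Om\big[(F-u_\eps)\varphi
-\nabla w_\eps\cdot\nabla\varphi\big]\zeta_\eps
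+\int_\Om w_\eps\nabla\varphi\cdot\nabla\zeta_\eps
-\int_\Om\nabla(\varphi w_\eps)\cdot\nabla\zeta_\eps .
\]
The first integral tends to zero because the bracket is bounded in
$L^2(\Om)$, and the second because $w_\eps$ converges strongly in
$L^2(\Om)$. To the third we apply Lemma~\ref{l:cap} with
$\psi=\varphi w_\eps$, which is bounded in $H^1(\Om)$. This gives
\[
\limsup_{\eps\to0}\Big|\langle\mu_\eps,\varphi\rangle
-k^2\Theta\int_\Om w_0\varphi\di x\Big|
\le\gamma\,k\,\|\varphi\|_{C^1(\overline\Om)}
\|\nabla(\zeta-\theta)\|_{L^2(\R^n)},
\]
with $\gamma$ independent of $R$. Now \eqref{e:claim} follows from
\eqref{e:trunc}.

Passing to the limit in \eqref{e:mu}, we conclude that
\[
\int_\Om\big[\M v_0\varphi+\nabla w_0\cdot\nabla\varphi
+k^2\Theta\,w_0\varphi\big]\di x=\int_\Om F\varphi\di x .
\]
By density this holds for all $\varphi\in H^1(\Om)$, and it is
\eqref{e:weak} for $P(1/\M,k^2\Theta)$. Thus $\M v_0=u_0$. Finally,
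\eqref{e:mass} follows from \eqref{e:claim}, since $m_\eps(t)$ has total
variation at most $L$.
\end{proof}

\subsection{The case $\eta\gg\eps^{2/(n-2)}$}

Here $\eta$ need not tend to zero; in particular $\eta=1$ is allowed.

\begin{theorem}\label{t:super}
Assume $k_\eps\to\infty$. Then $v_\eps\Rightarrow0$, and
$m_\eps(t)\wsto F(t)\di x$ for every $t\in(0,T]$. Thus the limit density
solves $\partial_tF=f$, $F(0)=\bar u$.
\end{theorem}

\begin{proof}
Let $v_\eps\Rightarrow v_0$. Lemma~\ref{l:cap} with $\zeta=0$ and
$\psi=|v_\eps(t)|$, together with \eqref{e:energy}, gives
\[
\int_{\hat\Om_\eps}|v_\eps(t)|\di x\le\frac{\gamma}{k_\eps\sqrt t}\to0 .
\]
Hence $v_0=0$ and $\nabla w_\eps(t)\wto0$. We conclude by \eqref{e:m}
and the bound on the total variation.
\end{proof}

If in addition $\eta\to0$, then $u_\eps\to0$ in $L^2(\Om_T)$ by
\eqref{e:ueps}, so that in the limit all the mass comes from
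$\mu_\eps$.

\section{Homogenization of the non degenerate problem}\label{s:nondeg}

We return to $n\ge2$ and take the limits in the opposite order. Put
\[
\M_\delta(x)=\frac1\delta\int_B\frac{\di y}{b(x,y)}
+\int_{\Y\setminus B}\frac{\di y}{b(x,y)} .
\]

\begin{theorem}\label{t:nondeg}
Fix $\delta$. Let $a=1/\M$ if $\eta\to0$, let $a=1/\M_\delta$ if
$\eta=1$, and let $u_\delta$ solve $P(a,0)$. Then, as $\eps\to0$,
$\ved\Rightarrow au_\delta$ and $\ued\wto u_\delta$ weakly in
$L^2(\Om_T)$.
\end{theorem}

\begin{proof}
Let $h=1$ in the first case. In the second, let $h$ be the periodic
extension of $\delta^{-1}\ind_B+\ind_{\Y\setminus B}$. The uniformly
bounded functions $1/\bed$ and $h(\cdot/\eps)/b_\eps$ agree outside a
set whose measure tends to zero, so $1/\bed\wsto1/a$ by \eqref{e:avg}.
If $\ved\Rightarrow v_0$, it follows that $\ued\wto v_0/a$, and every
term in \eqref{e:weak} passes to the limit. Hence $v_0=au_\delta$.
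\end{proof}

If $\eta\to0$ the limit does not depend on $\delta$. It remains to
consider $\eta=1$.

\begin{theorem}\label{t:last}
Let $u_\delta$ solve $P(1/\M_\delta,0)$. As $\delta\to0$,
$u_\delta(t)\di x\wsto F(t)\di x$ for every $t\in(0,T]$, and
$u_\delta\di x\di t\wsto F\di x\di t$ on $\overline{\Om_T}$.
\end{theorem}

\begin{proof}
Since $1/\M_\delta\le\gamma\delta$, estimate \eqref{e:energy} gives
$\int_\Om v_\delta^2\le\gamma\delta$. Hence $v_\delta\Rightarrow0$ and
$\nabla w_\delta(t)\wto0$. The first claim follows from \eqref{e:weak}
and Lemma~\ref{l:std}(ii), and the second by dominated convergence in
$t$.
\end{proof}

\section{Conclusions}\label{s:concl}

Table~\ref{tab} collects the limits obtained above, which form the
classification of \cite{AAC}. Problem $P(1/\M,0)$ describes pure
diffusion, $P(1/\M,k^2\Theta)$ with $k>0$ describes diffusion with mass
deposition, and a total mass with density $F$ means that diffusion is
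absent. The two schemes agree in the first and in the last row only.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
Size of the inclusions & $\delta\to0$, then $\eps\to0$
& $\eps\to0$, then $\delta\to0$\\
\hline
$k_\eps\to0$ & $P(1/\M,0)$ & $P(1/\M,0)$\\
$k_\eps\to k\in(0,\infty)$ & $P(1/\M,k^2\Theta)$ & $P(1/\M,0)$\\
$k_\eps\to\infty$, $\eta\to0$ & $F$ & $P(1/\M,0)$\\
$\eta=1$ & $F$ & $F$\\
\hline
\end{tabular}
\medskip
\caption{The iterated limits for $n\ge3$.}
\label{tab}
\end{table}

Apart from \eqref{e:avg} and the standard estimates, the second column
requires no tool. The first requires only Lemma~\ref{l:cap}, in which
the shape of the inclusions enters through the identity \eqref{e:repr}.

\end{document}
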